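\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Exact Gap Condition]{The Exact Gap Condition for Inertial Manifolds, Saddle Point Property and Exponential Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B42, 37L25, 37D10, 34D09}
\keywords{Non-autonomous equations; Inertial manifolds; Gap condition; Roughness}

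\begin{document}

\begin{abstract}
Consider a linear evolution process with an exponential splitting of constant $M$ and exponents $\gamma>\rho$, perturbed by a nonlinearity with Lipschitz constant $\ell$. We determine exactly which values of these constants guarantee a Lipschitz invariant manifold. In Hilbert spaces with $M>1$ the necessary and sufficient condition is $\gamma-\rho\ge 2(M+\sqrt{M^2-1})\ell$. In Banach spaces it is $\gamma-\rho\ge 4M\ell$. In Hilbert spaces with $M=1$ it is $\gamma-\rho>2\ell$: there, and only there, the case of equality fails. We also obtain the optimal rate of attraction, the optimal Lipschitz constant, and the sharp form of the roughness of exponential dichotomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inertial manifolds, the saddle point property and the roughness of exponential dichotomy all rest on one inequality: the gap between two groups of linear growth rates must dominate the size of the perturbation. Carvalho, Lappicy, Moreira and Oliveira-Sousa \cite{CLMO} derived the three from a single non-autonomous invariant manifold theorem. The goal of this paper is to find the exact inequality under which that theorem holds.

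The theory of inertial manifolds goes back to Foias, Sell and Temam \cite{FST}; see \cite{Henry} for earlier invariant manifold theorems and \cite{Zelik} for a survey. For a self-adjoint autonomous linear part, Miklav\v ci\v c \cite{Mik} and Romanov \cite{Rom} showed that a gap larger than twice the Lipschitz constant suffices and that the factor two cannot be lowered. Anikushin \cite{Ani} recovers this from a condition on the resolvent. In Banach spaces, optimal conditions in terms of norms adapted to the splitting are due to Casta\~neda and Rosa \cite{CR} and to Latushkin and Layton \cite{LL}; see also \cite{KS} for the non-autonomous case. Passing to adapted norms changes the Lipschitz constant, so these results leave open how the gap must depend on the constant of the splitting.

To be precise, let $X$ be a real Banach space (complex spaces are regarded as real) and consider
\begin{equation}\label{eq}
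\dot u=A(t)u+f(t,u).
\end{equation}
Here $f:\R\times X\to X$ is continuous, $f(t,0)=0$, and $\|f(t,u)-f(t,v)\|\le\ell\|u-v\|$ with $\ell>0$. The linear part generates an evolution process $\{L(t,\tau):t\ge\tau\}\subset\mathcal L(X)$, strongly continuous in $(t,\tau)$. Solutions are continuous mild solutions, and they define the process
\[
T(t,\tau)u=L(t,\tau)u+\int_\tau^tL(t,s)f(s,T(s,\tau)u)\,ds,\qquad t\ge\tau .
\]

\begin{definition}
The process $L$ has an \textbf{exponential splitting} with constant $M\ge1$, exponents $\gamma>\rho$ and projections $Q(t)$ if, for $t\ge\tau$, we have $Q(t)L(t,\tau)=L(t,\tau)Q(\tau)$, the map $L(t,\tau):\im Q(\tau)\to\im Q(t)$ has a bounded inverse $L(\tau,t)$, and
\[
\|L(t,\tau)P(\tau)\|\le Me^{-\gamma(t-\tau)},\qquad \|L(\tau,t)Q(t)\|\le Me^{\rho(t-\tau)},
\]
where $P(t):=I-Q(t)$. The case $\rho=-\gamma$ is an \textbf{exponential dichotomy}.
\end{definition}

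Note that $L(r,\theta)Q(\theta)=L(r,s)L(s,t)Q(t)L(t,\theta)$ whenever $r,\theta\in(s,t)$. Hence this operator is strongly continuous in $(r,\theta)\in\R^2$, and $Q(\cdot)$ is strongly continuous.

\begin{definition}
An \textbf{invariant graph} is a family $\M(t)=\{q+\Sigma(t,q):q\in\im Q(t)\}$ with $T(t,\tau)\M(\tau)=\M(t)$ for $t\ge\tau$, where $\Sigma(t,\cdot):\im Q(t)\to\Ker Q(t)$ is Lipschitz uniformly in $t$ and $\Sigma(t,0)=0$. It is an \textbf{inertial manifold} if it attracts bounded sets exponentially, in the forward and pullback senses.
\end{definition}

In \cite[Theorem 2.1]{CLMO} an invariant graph is constructed when
\[
(\gamma-\rho)/\ell>\max\{M^2+2M+\sqrt{8M^3},\ 3M^2+2M\}.
\]
The best condition in terms of $M$ and $\ell$ that we know of is $\gamma-\rho>4M\ell$, due to Czaja, Kalita and Oliveira-Sousa \cite[Remark 2.11 and Theorem 3.1]{CKO}, who build on \cite{CR,LL}. Our main result is the following.

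\begin{theorem}\label{main}
Fix $M\ge1$, $\gamma>\rho$ and $\ell>0$. Consider the assertion that every equation \eqref{eq} with these constants has an invariant graph.
\begin{itemize}
\item[(a)] For Banach spaces, it holds if and only if $\gamma-\rho\ge4M\ell$.
\item[(b)] For Hilbert spaces and $M>1$, it holds if and only if $\gamma-\rho\ge2\big(M+\sqrt{M^2-1}\big)\ell$.
\item[(c)] For Hilbert spaces and $M=1$, it holds if and only if $\gamma-\rho>2\ell$.
\end{itemize}
\end{theorem}

The sufficiency of the strict inequality in (a) is the result of \cite{CKO}, and the threshold in (c) is that of \cite{Mik,Rom}. To our knowledge, part (b), the necessity in (a), and the three cases of equality are new. At equality the usual Lyapunov--Perron estimate gives no contraction, and the perturbed rates may merge. We show that the manifold nevertheless exists in (a) and (b), with no compactness assumption. In (c) it can fail to exist, even for a bounded self-adjoint $A$ and a projection of rank one.

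All the positive statements come from one theorem, in which the geometry of $X$ enters through a single number.

\begin{definition}
For $c\in[0,1]$ let $N(a,b):=(a^2+b^2+2cab)^{1/2}$. We call $c$ an \textbf{angle bound} of the splitting if, for every $t$,
\[
\|p+q\|\le N(\|p\|,\|q\|)
\]
for all $(p,q)\in\Ker Q(t)\times\im Q(t)$ and all $(p,q)\in\Ker Q(t)^*\times\im Q(t)^*$.
\end{definition}

\begin{remark}\label{angle}
The number $c=1$ is always an angle bound. In a Hilbert space so is $c=\sqrt{1-M^{-2}}$. Indeed, for unit vectors $p\in\Ker Q$ and $q\in\im Q$,
\[
1=\|Q(q-\langle q,p\rangle p)\|\le M\sqrt{1-\langle p,q\rangle^2},
\]
and the same holds for $Q^*$. If the projections are orthogonal, $c=0$ is an angle bound.

In general, let $\delta\in[0,1/2]$ not exceed the moduli of convexity of $X$ and $X^*$ at $1/M$. Unit vectors as above satisfy $\|p-q\|\ge1/M$, hence $\|p+q\|\le2-2\delta$. For $a\ge b\ge0$ this gives $\|ap+bq\|^2\le(a+b-2\delta b)^2\le(a+b)^2-4\delta ab$, and similarly for $b\ge a$. So $c=1-2\delta$ is an angle bound.
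\end{remark}

We prove existence when $\gamma-\rho\ge2(1+c)M\ell$, with strict inequality if $c=0$. Besides Theorem \ref{main}, this yields:
\begin{itemize}
\item[(i)] A constant smaller than $4M$ in every space $L^p$ with $1<p<\infty$. We do not determine the best constant for an individual non-Hilbert space.
\item[(ii)] Stable manifolds of all solutions and, under the strict inequality, asymptotic phase and the saddle point property.
\item[(iii)] The largest perturbation that an exponential dichotomy is guaranteed to survive, and the best exponent of the perturbed dichotomy.
\end{itemize}

Several tools are borrowed. The adapted norms are those of \cite{CKO}, the contraction in $L^2$ follows \cite{Mik}, and the quadratic cone functional follows \cite{Rom}. Obtaining the manifold as a limit of two-point boundary value problems is a known device, see \cite{Zelik}. The additional ingredients are a joint estimate of the two components of the nonlinearity, obtained by duality, and a logarithmic estimate that replaces contraction at equality.

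Section \ref{sec2} constructs the invariant manifold and the stable manifolds. Section \ref{sec3} contains the counterexamples and completes the proof of Theorem \ref{main}. Section \ref{sec4} treats the saddle point property and roughness.

\section{Invariant Manifolds and their Stable Manifolds}\label{sec2}

\subsection{Invariant Manifolds}
Let $c$ be an angle bound and put
\[
\sigma:=\frac{\gamma+\rho}2,\qquad\omega:=\frac{\gamma-\rho}2,\qquad k:=M\ell .
\]
Our gap condition is
\begin{equation}\label{gap}
\omega\ge(1+c)k\qquad\text{and}\qquad\omega>k.
\end{equation}
The second inequality follows from the first unless $c=0$. We call the gap \emph{strict} if $\omega>(1+c)k$ and \emph{critical} if $\omega=(1+c)k$. Define $\kappa\in(0,1]$ and $\nu\ge0$ by
\begin{equation}\label{kappanu}
\kappa+\frac1\kappa=\frac{2(\omega-ck)}k,\qquad \nu=\sqrt{(\omega-k)^2-c^2k^2}.
\end{equation}
A strict gap gives $\kappa<1$ and $\nu>0$, and a critical gap gives $\kappa=1$ and $\nu=0$. For $\theta\ge0$ let
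\[
\Lambda(\theta):=\begin{cases}(1-\kappa^2)^{-1/2}e^{-\nu\theta}&\text{if the gap is strict},\\[2pt] 1+\sqrt{\omega\theta}&\text{if the gap is critical}.\end{cases}
\]

\begin{theorem}\label{inv}
Assume \eqref{gap}. Let $\M(t)$ be the set of values $u(t)$ of the solutions $u:(-\infty,t]\to X$ such that $e^{\sigma r}\|u(r)\|=O(\sqrt{|r|})$ as $r\to-\infty$. Then $\{\M(t):t\in\R\}$ is an invariant graph. More precisely, there is a continuous function $\Sigma^*:\R\times X\to X$ with
\[
\Sigma^*(t,u)=\Sigma^*(t,Q(t)u)\in\Ker Q(t),\quad\Sigma^*(t,0)=0,\quad\|\Sigma^*(t,u)-\Sigma^*(t,v)\|\le M\kappa\|u-v\|,
\]
such that $\M(t)$ is the image of $P_{\Sigma^*}(t):=Q(t)+\Sigma^*(t,\cdot)$. Moreover:
\begin{itemize}
\item[(i)] Any two solutions $u,v$ lying in the manifold satisfy, for $t\le\tau$,
\begin{equation}\label{growth}
\|u(t)-v(t)\|\le M(1+\kappa)\Lambda(\tau-t)e^{-\sigma(t-\tau)}\|u(\tau)-v(\tau)\|.
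\end{equation}
\item[(ii)] For every $u\in X$ and $t\ge\tau$,
\begin{equation}\label{attr}
\|(I-P_{\Sigma^*}(t))T(t,\tau)u\|\le2M\Lambda(t-\tau)e^{-\sigma(t-\tau)}\|(I-P_{\Sigma^*}(\tau))u\|.
\end{equation}
\end{itemize}
In particular, it is an inertial manifold if $\sigma+\nu>0$.
\end{theorem}

\begin{remark}
In a Hilbert space, with $c=\sqrt{1-M^{-2}}$, we have $(1+c)M=M+\sqrt{M^2-1}$ and $\nu=\sqrt{\omega^2-2M\omega\ell+\ell^2}$. For $c=1$ we have $\nu=\sqrt{\omega^2-2M\omega\ell}$. For $c=1$ and a strict gap, the manifold and these rates can also be obtained from \cite{CKO}.
\end{remark}

We prepare the proof with three lemmas. The substitution $u\mapsto e^{\sigma t}u$ preserves $M$, $\ell$, $c$ and the projections. So \emph{in the lemmas and proofs of this section we assume $\sigma=0$}, that is, $\gamma=\omega=-\rho$. Define the seminorms
\[
|x|_t^+:=\sup_{\theta\ge0}e^{\omega\theta}\|L(t+\theta,t)P(t)x\|,\qquad
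|x|_t^-:=\sup_{\theta\ge0}e^{\omega\theta}\|L(t-\theta,t)Q(t)x\|.
\]
They are lower semicontinuous in $(t,x)$. They satisfy $\|P(t)x\|\le|x|_t^+\le M\|x\|$ and $\|Q(t)x\|\le|x|^-_t\le M\|x\|$, and for $s\le t$,
\begin{equation}\label{decay}
|L(t,s)x|_t^+\le e^{-\omega(t-s)}|x|_s^+,\qquad|L(s,t)Q(t)x|_s^-\le e^{-\omega(t-s)}|x|_t^-.
\end{equation}
Note also that $N$ is a symmetric seminorm on $\R^2$, nondecreasing in each variable on $[0,\infty)^2$, and that $N(a,b)^2\le(1+c)(a^2+b^2)$.

\begin{lemma}\label{dual}
For $x\in X$ and $\alpha,\beta\ge0$,
\begin{equation}\label{dualineq}
\|x\|\le N(|x|_t^+,|x|_t^-),\qquad\alpha|x|_t^++\beta|x|_t^-\le MN(\alpha,\beta)\|x\|.
\end{equation}
In particular, $(|x|_t^+)^2+(|x|_t^-)^2\le(1+c)M^2\|x\|^2$.
\end{lemma}

\begin{proof}
The first inequality is the angle bound in $X$. Since $|\cdot|_t^+$ vanishes on $\im Q(t)$, we have $|x|_t^+\le M\dist(x,\im Q(t))$. Likewise $|x|_t^-\le M\dist(x,\Ker Q(t))$. By the Hahn--Banach theorem, these distances equal $\varphi(x)$ and $\psi(x)$ for some $\varphi\in\Ker Q(t)^*$ and $\psi\in\im Q(t)^*$ of norm at most one. The angle bound in $X^*$ gives $\|\alpha\varphi+\beta\psi\|\le N(\alpha,\beta)$, which proves the second inequality. For the last one, take $(\alpha,\beta)=(|x|_t^+,|x|_t^-)$.
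\end{proof}

\begin{lemma}\label{bvp}
Assume $\omega\ge(1+c)k$. Given $s<t$, $p\in\Ker Q(s)$ and $q\in\im Q(t)$, there is a unique solution on $[s,t]$ with $P(s)u(s)=p$ and $Q(t)u(t)=q$.
\end{lemma}

\begin{proof}
Such solutions are the fixed points in $L^2(s,t;X)$ of the map
\begin{align*}
Gu(r):={}&L(r,s)p+\int_s^rL(r,\theta)P(\theta)f(\theta,u(\theta))\,d\theta\\
&+L(r,t)q-\int_r^tL(r,\theta)Q(\theta)f(\theta,u(\theta))\,d\theta,
\end{align*}
whose values are continuous functions. Let $h_\pm(\theta):=|f(\theta,u(\theta))-f(\theta,v(\theta))|_\theta^\pm$. By \eqref{decay} and Lemma \ref{dual},
\[
\|Gu(r)-Gv(r)\|\le N\Big(\int_s^re^{-\omega(r-\theta)}h_+(\theta)\,d\theta,\ \int_r^te^{-\omega(\theta-r)}h_-(\theta)\,d\theta\Big).
\]
Put $\lambda:=1-e^{-\omega(t-s)}<1$. Young's inequality and Lemma \ref{dual} give
\[
\|Gu-Gv\|_{L^2}^2\le\frac{(1+c)\lambda^2}{\omega^2}\big(\|h_+\|_{L^2}^2+\|h_-\|_{L^2}^2\big)\le\frac{(1+c)^2k^2}{\omega^2}\lambda^2\|u-v\|_{L^2}^2 .
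\]
Thus $G$ is a contraction.
\end{proof}

The next lemma contains the main estimates.

\begin{lemma}\label{key}
Assume $\omega\ge(1+c)k$. Let $w$ be the difference of two solutions on $[s,t]$, and put $w_\pm(r):=|w(r)|_r^\pm$.
\begin{itemize}
\item[(a)] If $w_+(s)\le\kappa w_-(s)$, then $w_+(t)\le\kappa w_-(t)$ and $\|w(r)\|\le(1+\kappa)\Lambda(t-r)w_-(t)$ on $[s,t]$.
\item[(b)] If $w_-(t)=0$ and $w_+(s)\le\kappa w_-(s)+d$ with $d\ge0$, then $\|w(t)\|\le2\Lambda(t-s)d$.
\item[(c)] Assume also $\omega>k$. If $w_-(t)=0$ and $\|w(r)\|\le R\sqrt{1+t-r}$ on $[s,t]$, then
\[
\|w(r)\|^2\le CR^2(1+t-r)\Big/\log\frac{1+t-s}{1+t-r},\qquad s<r\le t,
\]
where $C$ depends only on $M$, $k$ and $\omega$.
\end{itemize}
The following time-reversed statements also hold.
\begin{itemize}
\item[(a$'$)] If $w_-(t)\le\kappa w_+(t)$, then $w_-(s)\le\kappa w_+(s)$ and $\|w(r)\|\le(1+\kappa)\Lambda(r-s)w_+(s)$ on $[s,t]$.
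\item[(c$'$)] If $\omega>k$, $w_+(s)=0$ and $\|w(r)\|\le R\sqrt{1+r-s}$ on $[s,t]$, then the bound in (c) holds for $s\le r<t$, with $r-s$ in place of $t-r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h$ be the difference of the nonlinear terms, so that $\|h\|\le\ell\|w\|$. Put $h_\pm(r):=|h(r)|_r^\pm$ and
\begin{equation}\label{ab}
\begin{aligned}
a(r)&:=e^{-\omega(r-s)}w_+(s)+\int_s^re^{-\omega(r-\theta)}h_+(\theta)\,d\theta,\\
b(r)&:=e^{-\omega(t-r)}w_-(t)+\int_r^te^{-\omega(\theta-r)}h_-(\theta)\,d\theta .
\end{aligned}
\end{equation}
The variation of constants formula and \eqref{decay} give $w_+\le a$ and $w_-\le b$, hence $\|w\|\le N(a,b)\le a+b$. The functions $a,b$ are absolutely continuous and, almost everywhere,
\begin{equation}\label{planar}
\dot a=-\omega a+h_+,\qquad\dot b=\omega b-h_-,\qquad\alpha h_++\beta h_-\le kN(\alpha,\beta)\|w\|\quad(\alpha,\beta\ge0).
\end{equation}
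These relations are symmetric under reversing time and exchanging the indices $+$ and $-$, together with $a$ and $b$. So it suffices to prove (a), (b) and (c).

Let $V:=a^2-b^2$. Taking $(\alpha,\beta)=(a,b)$ in \eqref{planar}, we get
\[
\tfrac12\dot V=-\omega(a^2+b^2)+ah_++bh_-\le-(\omega-k)(a^2+b^2)+2ck\,ab .
\]
We have $(\omega-k)^2=\nu^2+(ck)^2$ and $(a^2+b^2)^2=V^2+(2ab)^2$. The Cauchy--Schwarz inequality therefore gives the first inequality below, and $ck\le\omega-k$ gives the second:
\begin{equation}\label{V}
\dot V\le-2\nu|V|,\qquad\dot V\le-2(\omega-k)(a-b)^2 .
\end{equation}
In particular $V$ is nonincreasing. By Lemma \ref{dual}, $h_+^2+h_-^2\le(1+c)k^2N(a,b)^2\le\omega^2(a^2+b^2)$. Hence
\begin{equation}\label{energy}
\dot a^2+\dot b^2\le2\omega^2(a^2+b^2)-2\omega(ah_++bh_-)=-\omega\dot V.
\end{equation}

(a) Let $D:=a-\kappa b$, so that $D(s)\le0$. The definition of $\kappa$ says that $kN(1,\kappa)^2=2\omega\kappa$. Where $D\ge0$ we have $N(a,b)\le bN(1,\kappa)+D$. Taking $(\alpha,\beta)=(1,\kappa)$ in \eqref{planar}, we find there
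\[
\dot D\le-\omega(D+2\kappa b)+kN(1,\kappa)\big(bN(1,\kappa)+D\big)\le2kD .
\]
By Gr\"onwall's Lemma, $a\le\kappa b$ on $[s,t]$. Since $b(t)=w_-(t)$, this proves the first claim. It also shows that $V\le0$ and $\|w\|\le(1+\kappa)b$. If the gap is strict, \eqref{V} gives
\[
(1-\kappa^2)b(r)^2\le|V(r)|\le e^{-2\nu(t-r)}b(t)^2 .
\]
If it is critical, \eqref{energy} gives $\int_r^t\dot b^2\le\omega b(t)^2$, so $b(r)\le(1+\sqrt{\omega(t-r)})\,b(t)$. In both cases $b(r)\le\Lambda(t-r)w_-(t)$.

(b) Now $b(t)=0$, so $V\ge V(t)=a(t)^2\ge\|w(t)\|^2$ and $b\le a$. By \eqref{energy}, $\int_r^t\dot a^2\le\omega V(r)$. Consequently,
\begin{equation}\label{aV}
a(r)\le\big(1+\sqrt{\omega(t-r)}\big)\sqrt{V(r)} .
\end{equation}
By hypothesis $a(s)\le\kappa b(s)+d$. If the gap is strict, then $V(s)\le(\kappa b(s)+d)^2-b(s)^2\le d^2/(1-\kappa^2)$, while $V(t)\le e^{-2\nu(t-s)}V(s)$. If it is critical, then $V(s)\le2d\,a(s)$, and \eqref{aV} gives $\sqrt{V(t)}\le\sqrt{V(s)}\le2\Lambda(t-s)d$.

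(c) Again $0\le b\le a$, and \eqref{aV} holds. Insert $w_+(s)\le M\|w(s)\|$ and $h_+\le k\|w\|$ in \eqref{ab}, and use $1+t-\theta\le(1+t-r)(1+r-\theta)$ for $\theta\le r$. This gives $a(r)\le C_1R\sqrt{1+t-r}$ with $C_1=C_1(M,k,\omega)$. Since $a-b\ge V/(2a)$ where $V>0$, the second inequality in \eqref{V} yields there
\[
\frac{d}{dr}\frac1V\ge\frac{\omega-k}{2C_1^2R^2(1+t-r)} .
\]
If $V(r)>0$, then $V>0$ on $[s,r]$, and integration gives
\[
V(r)\le\frac{2C_1^2R^2}{\omega-k}\Big/\log\frac{1+t-s}{1+t-r}.
\]
This bound is trivial if $V(r)=0$. The claim follows from $\|w\|\le2a$ and \eqref{aV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
We first construct the graph and then prove the estimates.

Fix $t$ and $q\in\im Q(t)$. For $s<t$, let $u_s$ be the solution on $[s,t]$ with $P(s)u_s(s)=0$ and $Q(t)u_s(t)=q$. Lemma \ref{key}(a), applied to $u_s-0$, gives
\begin{equation}\label{bound}
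\|u_s(r)\|\le2M\Lambda(t-r)\|q\|\le R\sqrt{1+t-r},
\end{equation}
with $R$ independent of $s$. For $s'<s$, apply Lemma \ref{key}(c) to $u_s-u_{s'}$ on $[s,t]$. It shows that, as $s\to-\infty$, the functions $u_s$ converge locally uniformly on $(-\infty,t]$. The limit $u$ is a solution, satisfies \eqref{bound}, and has $Q(t)u(t)=q$. It is the only solution on $(-\infty,t]$ with $Q(t)u(t)=q$ and $\|u(r)\|=O(\sqrt{|r|})$: apply Lemma \ref{key}(c) to the difference of two of them and let $s\to-\infty$.

Set $\Sigma^*(t,x):=P(t)u(t)$ for all $x$ with $Q(t)x=q$. Then $\M(t)$ is the graph of $\Sigma^*(t,\cdot)$, and $\Sigma^*(t,0)=0$. Invariance is immediate from the definition of $\M(t)$. Apply Lemma \ref{key}(a) to the difference of the solutions $u_s$ for two values of $q$, and pass to the limit. We obtain
\begin{equation}\label{lip}
|\Sigma^*(t,x)-\Sigma^*(t,y)|_t^+\le\kappa|x-y|_t^-,
\end{equation}
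which implies the Lipschitz bound $M\kappa$. For continuity at $(t_0,x_0)$, let $z$ be a global solution in the manifold with $Q(t_0)z(t_0)=Q(t_0)x_0$. Then
\[
\|\Sigma^*(t,x)-P(t)z(t)\|\le M\kappa\|Q(t)(x-z(t))\|\longrightarrow0\quad\text{as }(t,x)\to(t_0,x_0),
\]
and $P(t)z(t)\to\Sigma^*(t_0,x_0)$.

We turn to the estimates. By \eqref{lip}, the difference of two solutions in the manifold satisfies the hypothesis of Lemma \ref{key}(a). This proves \eqref{growth}. Next let $u(\cdot)$ be any solution on $[\tau,t]$, and put $\xi(r):=(I-P_{\Sigma^*}(r))u(r)$. Let $v$ be the solution in the manifold with $Q(t)v(t)=Q(t)u(t)$, and let $w:=u-v$. Then $w(t)=\xi(t)$ and $w_-(t)=0$. Moreover,
\[
P(\tau)w(\tau)=\xi(\tau)+\Sigma^*(\tau,u(\tau))-\Sigma^*(\tau,v(\tau)),
\]
so $w_+(\tau)\le\kappa w_-(\tau)+M\|\xi(\tau)\|$ by \eqref{lip}. Lemma \ref{key}(b) gives \eqref{attr}.
\end{proof}

\begin{remark}\label{compact}
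In the excluded case $c=0$, $\omega=k$, there is still an invariant graph satisfying \eqref{growth} and \eqref{attr}, provided that $L(t,\tau)$ is compact for $t>\tau$. Indeed, \eqref{bound} still holds. Hence $u_s(r)=L(r,r-\varepsilon)u_s(r-\varepsilon)+O(\varepsilon)$ uniformly in $s\le r-1$, so these points form a precompact set. Replace the limit $s\to-\infty$ by the pointwise limit along a fixed free ultrafilter on the negative integers, and define $\Sigma^*$ as before. The limit is a solution, and \eqref{lip} holds. The sets $T(t,s)\im Q(s)$ are equi-Lipschitz graphs, and the graph of $\Sigma^*(t,\cdot)$ consists exactly of the limits of their points. This gives invariance in both directions, and the estimates follow as above. In particular, equality is allowed for a self-adjoint linear part with compact resolvent.
\end{remark}

\subsection{Stable Manifolds and Asymptotic Phase}
For $(\tau,u_0)\in\R\times X$ define
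\[
\F(\tau,u_0):=\big\{u\in X:\ e^{\sigma t}\|T(t,\tau)u-T(t,\tau)u_0\|=O(\sqrt t)\text{ as }t\to+\infty\big\}.
\]
These sets partition $X$, and $T(t,\tau)\F(\tau,u_0)\subset\F(t,T(t,\tau)u_0)$.

\begin{theorem}\label{stable}
Assume \eqref{gap}. Then $\F(\tau,u_0)=\{u_0+p+\Theta^*(p):p\in\Ker Q(\tau)\}$, where $\Theta^*=\Theta^*_{\tau,u_0}:\Ker Q(\tau)\to\im Q(\tau)$ has Lipschitz constant at most $M\kappa$ and $\Theta^*(0)=0$. For $u\in\F(\tau,u_0)$ and $t\ge\tau$,
\begin{equation}\label{fibre}
\|T(t,\tau)u-T(t,\tau)u_0\|\le M(1+\kappa)\Lambda(t-\tau)e^{-\sigma(t-\tau)}\|u-u_0\|.
\end{equation}
If the gap is strict, then $\F(\tau,u_0)$ meets $\M(\tau)$ in exactly one point $v_0$, and
\begin{equation}\label{phase}
\|T(t,\tau)u_0-T(t,\tau)v_0\|\le\frac{M}{1-\kappa}\Lambda(t-\tau)e^{-\sigma(t-\tau)}\|(I-P_{\Sigma^*}(\tau))u_0\|.
\end{equation}
\end{theorem}

\begin{proof}
Let $\bar u:=T(\cdot,\tau)u_0$ and $p\in\Ker Q(\tau)$. For $t>\tau$, Lemma \ref{bvp} gives a solution $u_t$ on $[\tau,t]$ with $P(\tau)(u_t(\tau)-u_0)=p$ and $Q(t)(u_t(t)-\bar u(t))=0$. By Lemma \ref{key}(a$'$),
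\begin{equation}\label{fibre2}
\|u_t(r)-\bar u(r)\|\le(1+\kappa)\Lambda(r-\tau)|p|_\tau^+ .
\end{equation}
By Lemma \ref{key}(c$'$), $u_t$ converges locally uniformly as $t\to\infty$. The limit $u$ satisfies \eqref{fibre2}. By the same lemma, it is the only solution with $P(\tau)(u(\tau)-u_0)=p$ and $\|u(r)-\bar u(r)\|=O(\sqrt r)$. Set $\Theta^*(p):=Q(\tau)(u(\tau)-u_0)$. Lemma \ref{key}(a$'$), applied to two values of $p$, gives in the limit
\[
|\Theta^*(p)-\Theta^*(p')|_\tau^-\le\kappa|p-p'|_\tau^+ .
\]
This proves the first assertion, and \eqref{fibre} follows from \eqref{fibre2}.

The point $u_0+p+\Theta^*(p)$ lies in $\M(\tau)$ if and only if $p=\Sigma^*(\tau,u_0+\Theta^*(p))-P(\tau)u_0$. If $\kappa<1$, the right-hand side is a contraction of $(\Ker Q(\tau),|\cdot|_\tau^+)$ with constant $\kappa^2$. It sends $0$ to $-(I-P_{\Sigma^*}(\tau))u_0$. Its fixed point therefore satisfies $|p|_\tau^+\le M(1-\kappa^2)^{-1}\|(I-P_{\Sigma^*}(\tau))u_0\|$, and \eqref{fibre2} gives \eqref{phase}.
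\end{proof}

\section{Optimality of the Gap Condition}\label{sec3}

\subsection{Linear Examples in the Plane}\label{plane}
The following examples extend the rotation example of \cite{CR}. Fix $M$, $\gamma$, $\rho$ and $\ell$. On $\R^2$ let $A(x,y):=(-\gamma x,-\rho y)$ and $Q(x,y):=(0,y)$. We use one of two norms:
\begin{align*}
\text{(H)}\qquad&\|(x,y)\|:=(x^2+y^2+2cxy)^{1/2},&&c:=\sqrt{1-M^{-2}};\\
\text{(B)}\qquad&\|(x,y)\|:=\max\{|x|/M,\ |y|/M,\ |x+y|\},&&c:=1.
\end{align*}
The first is a Hilbert norm. In both cases $(1,0)$ and $(0,1)$ are unit vectors and the two coordinate functionals have norm $M$. So $e^{At}$ has an exponential splitting with constant $M$ and exponents $\gamma,\rho$. With $k=M\ell$, let
\[
B_1:=k\begin{pmatrix}c&1\\-1&-c\end{pmatrix},\qquad B_2:=k\begin{pmatrix}1&c\\-c&-1\end{pmatrix}.
\]
In case (H), expanding the square gives $\|B_iu\|^2=k^2(1-c^2)\|u\|^2=\ell^2\|u\|^2$. In case (B), $\|B_i(x,y)\|=\ell|x+y|$. Thus $\|B_i\|\le\ell$ in both cases. The eigenvalues are
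\begin{equation}\label{eig}
-\sigma\pm\sqrt{(\omega-ck)^2-k^2}\ \text{ for }A+B_1,\qquad-\sigma\pm\sqrt{(\omega-k)^2-c^2k^2}\ \text{ for }A+B_2 .
\end{equation}

\begin{theorem}\label{sharp}
Let $\R^2$ carry the norm {\rm(H)} or {\rm(B)}.
\begin{itemize}
\item[(i)] If $\omega<(1+c)k$, then $\dot u=Au+B_1u$ has no invariant graph.
\item[(ii)] If \eqref{gap} holds and $f=B_1$, then $\Sigma^*(t,\cdot)$ has Lipschitz constant exactly $M\kappa$.
\item[(iii)] If the gap is strict and $f=B_2$, then the exponential rates in \eqref{growth} and \eqref{attr} are attained.
\end{itemize}
\end{theorem}

\begin{proof}
In (i) we have $|\omega-ck|<k$, so the eigenvalues are not real. Every nonzero solution then crosses $\Ker Q$, and so cannot stay in a graph through the origin.

In (ii) and (iii), the definition of $\M(t)$ shows that it is the eigenline of the larger eigenvalue. For $B_1$ this line is $x=\kappa y$, so $\Sigma^*(t,(x,y))=(\kappa y,0)$, a map of norm $M\kappa$. For $B_2$ the eigenvalues are $-\sigma\pm\nu$.
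\end{proof}

\begin{remark}\label{jordan}
For a critical gap, $A+B_1+\sigma I$ is nonzero and nilpotent. A solution outside $\M(t)$ then differs from each solution inside it by a quantity of order $te^{-\sigma t}$. So the last assertion of Theorem \ref{stable} needs the strict gap.
\end{remark}

\subsection{The Critical Gap for Orthogonal Projections}
It remains to consider Hilbert spaces with $M=1$ and $\gamma-\rho=2\ell$. By Remark \ref{compact}, a counterexample must be infinite dimensional.

Let $H$ be a Hilbert space with orthonormal basis $e_1,e_2,\dots$. On $X=\R\times H$ write $u=(q,p)$ and $p_j=\langle p,e_j\rangle$, and let $J(q,p):=(-q,p)$. The operator $A=-J$ has an exponential dichotomy with $M=\gamma=1$ and $Q(q,p)=(q,0)$.

\begin{theorem}\label{counter}
There is a continuous $f:\R\times X\to X$, with $f(t,0)=0$ and Lipschitz constant $1$ in $u$, such that $\dot u=-Ju+f(t,u)$ has no invariant graph.
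\end{theorem}

The mechanism resembles Kakutani's fixed point free map of the Hilbert ball \cite{Kak}. In the $n$th step, the coordinate $p_n$ is used to push all solutions towards the cone $\|p\|=q$, but it stays zero for the solutions that are already close to this cone. We first construct one step. For $q>0$, call $m(u):=\|p\|/q$ the slope of $u$.

\begin{lemma}\label{step}
Let $Y$ be a Hilbert space and $Z=\R\times\R\times Y$, with points $u=(q,x,y)$ and $p=(x,y)$. Given $m_0\in(0,1)$ and $K>0$, there are $m_0'\in(0,1)$, $\vartheta>0$ and a $1$-Lipschitz map $F:Z\to Z$ with $F(0)=0$ and the following property. Every solution of $\dot u=F(u)-Ju$ on $[0,\vartheta]$ with $x(0)=0$, and with $q>0$ and $m(u)\le K$ throughout, satisfies:
\begin{itemize}
\item[(a)] $m(u(\vartheta))\ge m_0$;
\item[(b)] if $m(u(0))\ge m_0'$, then $x(\vartheta)=0$;
\item[(c)] $y(\vartheta)$ is a multiple of $y(0)$.
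\end{itemize}
\end{lemma}

\begin{proof}
Fix $m_0<r_0<r_1<1$. Choose a smooth nondecreasing function $\alpha$ on $[0,\infty)$ that vanishes exactly on $[0,r_0]$. Then choose a smooth nonincreasing function $\chi$ with
\[
\chi=\chi_0>0\text{ on }[0,r_0],\qquad\chi=0\text{ on }[r_1,\infty),\qquad|\chi'(r)|\le2r\alpha(r).
\]
This is possible with $\chi_0$ small and $\chi'$ compactly supported in $(r_0,r_1)$. Take $S>0$ with $\tanh(S/2)\ge m_0$, and put $\vartheta_0:=S/\chi_0$.

On $\{q>|x|\}$ write $q=z\cosh\phi$, $x=z\sinh\phi$ and $r:=\|y\|/z$, and define
\[
g(u):=\big(-\alpha r^2q+\chi x,\ -\alpha r^2x+\chi q,\ -\alpha y\big),\qquad\alpha=\alpha(r),\ \chi=\chi(r).
\]
This field is smooth and positively homogeneous of degree one. With $g(0):=0$, it is Lipschitz, with some constant $C_g$, on the convex cone
\[
\mathcal C:=\{|x|\le q\tanh(S+1),\ \|y\|\le Kq\}.
\]
We claim that
\begin{equation}\label{diss}
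\langle J(u-v),g(u)-g(v)\rangle\le0,\qquad u,v\in\mathcal C .
\end{equation}
By convexity, it suffices to show that $\langle J\delta u,g'(u)\delta u\rangle\le0$ for all $\delta u\in Z$. For $r<r_0$ this expression vanishes. For $y\ne0$, let $\delta z,\delta\phi,\delta r$ be the variations induced by $\delta u$. The expression equals
\[
\alpha r^2(\delta z^2-z^2\delta\phi^2)+(\alpha r^2)'z\,\delta z\,\delta r+\chi'z^2\delta r\,\delta\phi-\alpha\|\delta y\|^2-\alpha'\delta r\,\langle y,\delta y\rangle .
\]
Now $\langle y,\delta y\rangle=rz(r\,\delta z+z\,\delta r)$, and hence $\|\delta y\|^2\ge(r\,\delta z+z\,\delta r)^2$. On substituting, the terms with $\delta z$ cancel, and the expression is at most
\[
-z^2\big[\alpha r^2\delta\phi^2-\chi'\delta r\,\delta\phi+(\alpha+r\alpha')\delta r^2\big].
\]
This is nonpositive because $\alpha'\ge0$ and $|\chi'|\le2r\alpha$. So \eqref{diss} holds.

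Let $\mu>0$ be small, to be fixed below, and let $\varepsilon:=2\mu/(C_g+\mu)^2$. On $\mathcal C$ put $F:=J+\varepsilon(g-\mu J)$. By \eqref{diss},
\[
\|F(u)-F(v)\|^2\le\big(1-2\varepsilon\mu+\varepsilon^2(C_g+\mu)^2\big)\|u-v\|^2=\|u-v\|^2 .
\]
The Kirszbraun--Valentine theorem \cite{Val} states that a Lipschitz map from a subset of a Hilbert space into a Hilbert space extends to the whole space with the same constant. Extend $F$ to $Z$ in this way, and put $\vartheta:=\vartheta_0/\varepsilon$.

Consider a solution as in the statement, and use the time variable $\varepsilon t\in[0,\vartheta_0]$. As long as the solution lies in $\mathcal C$, it satisfies $\dot u=g(u)-\mu Ju$, and therefore
\begin{equation}\label{reduced}
\dot\phi=\chi(r)-\mu\sinh2\phi,\qquad\dot r=-r\big[\alpha(r)(1-r^2)+2\mu\cosh^2\phi\big],\qquad\dot y=-(\alpha(r)+\mu)y .
\end{equation}
Since $\phi(0)=0$, we get $0\le\phi\le S$. As $\|y\|\le Kq$ by assumption, the solution never leaves $\mathcal C$. The last equation in \eqref{reduced} proves (c).

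For (a), note that $m(u)^2=(\sinh^2\phi+r^2)/\cosh^2\phi$. Hence $m(u)\ge\tanh\phi$ and $m(u)\ge\min\{r,1\}$. Take $\mu$ so small that
\[
\mu\sinh2S\le\chi_0/2,\qquad r_0\exp(-2\mu\vartheta_0\cosh^2S)\ge m_0 .
\]
If $r\le r_0$ throughout, then $\phi(\vartheta_0)\ge S/2$. Otherwise $r>r_0$ at some time. Since $\dot r\ge-2\mu r\cosh^2S$ wherever $r\le r_0$, we then have $r(\vartheta_0)\ge m_0$. In both cases (a) holds.

For (b), consider the scalar equation $\dot r=-r[\alpha(r)(1-r^2)+2\mu]$. When $\mu=0$ it has the solution $r\equiv1$. After decreasing $\mu$, we can therefore choose $m_0'\in(r_1,1)$ such that its solution $r_*$ with $r_*(0)=m_0'$ stays above $r_1$ on $[0,\vartheta_0]$. Suppose that $r(0)=m(u(0))\ge m_0'$. As long as $r>r_1$, we have $\chi(r)=0$ and $\phi=0$, so $r$ solves the scalar equation and $r\ge r_*$. Hence this holds on all of $[0,\vartheta_0]$, and $x\equiv0$.
\end{proof}

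\begin{proof}[Proof of Theorem \ref{counter}]
Let $Y_n$ be the closed span of $\{e_j:j>n\}$, and let $m_1:=1/2$. Inductively, apply Lemma \ref{step} with $Y=Y_n$, $x=p_n$, $K=n$ and $m_0=m_n$. Call the resulting objects $m_{n+1}$, $\vartheta_n$ and $F_n$. Choose times $0=t_0>t_1>\dots\to-\infty$ and continuous functions $\beta_n:I_n:=[t_n,t_{n-1}]\to[0,1/n]$ that vanish at the endpoints and have integral $\vartheta_n$.

For $t\ge0$ put $f(t,u):=Ju$. For $t\in I_n$, let $f(t,\cdot)$ act as
\begin{align*}
&(1-\beta_n(t))J+\beta_n(t)F_n&&\text{on the block }(q,p_n,y)\in\R\times\R\times Y_n,\\
&p_j\mapsto\max\{1+t-t_j,0\}\,p_j&&\text{on each coordinate }j<n .
\end{align*}
The definitions agree at each $t_n$. So $f$ is continuous, $f(t,0)=0$, and $f(t,\cdot)$ is $1$-Lipschitz. On $I_n$ the block solves the equation of Lemma \ref{step} in the time variable $\int_{t_n}^t\beta_n$.

Suppose that an invariant graph exists. Then there are $K>0$ and a solution on $(-\infty,0]$ with $q(0)=1$ and $\|p\|\le K|q|$. If $q$ vanished at some time, the solution would be zero from then on. Hence $q>0$.

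On $I_n$ we have $|\dot q|\le2\|u\|/n\le2(1+K)q/n$. It follows that $\|u(t)\|=O(e^{|t|/2})$ as $t\to-\infty$. On $(-\infty,t_j]$, the coordinate $p_j$ solves a homogeneous linear scalar equation, which is $\dot p_j=-p_j$ for $t\le t_j-1$. The growth bound therefore forces
\begin{equation}\label{zero}
p_j=0\quad\text{on }(-\infty,t_j].
\end{equation}
Thus on $I_n$ the solution lies in the block, and $p_n(t_n)=0$. So Lemma \ref{step} applies on $I_n$ for every $n\ge K$.

Fix an integer $n\ge K$, and let $j\ge n$. By (a) on $I_{j+1}$, we have $m(u(t_j))\ge m_{j+1}$. By (b) on $I_j$, it follows that $p_j(t_{j-1})=0$. By (c) on $I_{j-1},\dots,I_n$, we get $p_j(t_{n-1})=0$. For $j<n$ the same holds by \eqref{zero}. Hence $p(t_{n-1})=0$, which contradicts (a) on $I_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency follows from Theorem \ref{inv} and Remark \ref{angle}. Necessity follows from Theorem \ref{sharp}(i), except when $\gamma-\rho=2\ell$ in (c). In that case, take the equation of Theorem \ref{counter}, rescale time by $\ell$, and multiply the solutions by $e^{-\sigma t}$.
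\end{proof}

\section{Applications}\label{sec4}

In this section $L$ has an exponential dichotomy with constant $M$, exponent $\gamma$ and angle bound $c$. Thus $\sigma=0$ and $\omega=\gamma$.

\subsection{The Saddle Point Property}
Let $W^u(\tau)$ be the set of values at time $\tau$ of the solutions that tend to $0$ as $t\to-\infty$. Define $W^s(\tau)$ in the same way with $t\to+\infty$.

\begin{corollary}
If $(1+c)M\ell<\gamma$, then $W^u(\tau)=\M(\tau)$ and $W^s(\tau)=\F(\tau,0)$. Both are Lipschitz graphs, and the solutions in them tend to zero at the exponential rate $\nu$.
\end{corollary}

\begin{proof}
The inclusions $W^u(\tau)\subset\M(\tau)$ and $W^s(\tau)\subset\F(\tau,0)$ hold by definition. The reverse inclusions and the rates follow from \eqref{growth} and \eqref{fibre}.
\end{proof}

\subsection{Roughness of Exponential Dichotomy}
Let $B:\R\to\mathcal L(X)$ be strongly continuous with $\|B(t)\|\le\ell$, and take $f(t,u)=B(t)u$. In \cite{CLMO} the dichotomy is shown to persist for $\ell<2\gamma/(3M(M+1))$. The bound $\ell<\gamma/(2M)$ is known; see \cite{JW,MH}. We show that it is optimal in Banach spaces, and find the optimal bound in Hilbert spaces.

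\begin{corollary}
If $(1+c)M\ell<\gamma$, then $T$ has an exponential dichotomy with exponent $\nu$ and a constant depending only on $M$ and $\kappa$. In particular, this holds
\begin{align*}
&\text{in Hilbert spaces, for }\ \ell<\frac{\gamma}{M+\sqrt{M^2-1}},&&\text{with exponent }\ \sqrt{\gamma^2-2M\gamma\ell+\ell^2};\\
&\text{in Banach spaces, for }\ \ell<\frac{\gamma}{2M},&&\text{with exponent }\ \sqrt{\gamma^2-2M\gamma\ell}.
\end{align*}
For every $M\ge1$ and in both cases, the exponent cannot be increased, and the dichotomy can be lost when $\ell$ equals the bound.
\end{corollary}

\begin{proof}
By their definitions, $\M(\tau)$ and $\F(\tau,0)$ are linear subspaces, and $\F(\tau,u_0)=u_0+\F(\tau,0)$. Theorem \ref{stable} then gives $X=\M(\tau)\oplus\F(\tau,0)$. Let $Q_\ell(\tau)$ be the corresponding projection onto $\M(\tau)$. These projections commute with $T$, because $\M(\cdot)$ is invariant and $\F(\cdot,0)$ is positively invariant. By \eqref{phase},
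\[
\|T(t,\tau)(I-Q_\ell(\tau))\|\le C(M,\kappa)e^{-\nu(t-\tau)},\qquad t\ge\tau .
\]
Taking $t=\tau$ bounds $Q_\ell(\tau)$ uniformly. Now \eqref{growth} shows that $T(t,\tau):\M(\tau)\to\M(t)$ is an isomorphism, and it gives the backward estimate.

For optimality, use the examples of Section \ref{plane}. By \eqref{eig}, $A+B_2$ has eigenvalues $\pm\nu$. When $(1+c)M\ell=\gamma$, the matrix $A+B_1$ is nilpotent, so it has no dichotomy.
\end{proof}

\end{document}
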